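\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\begin{frontmatter}

\title{Bogoliubov statistics and condensation threshold of wave turbulence in Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The statistical equilibrium of the truncated repulsive Gross-Pitaevskii equation is derived rigorously from the microcanonical measure at fixed mass and energy. We treat a harmonic trap in dimensions one to three, and a one-dimensional periodic box with a potential. Up to a phase and two scalar factors, a typical state is a ground state plus the Gaussian Bogoliubov field. This holds in total variation, hence for all modes at once, with an explicit error. In the trap it holds throughout the condensed phase, and the condensate fraction tends to $(1-E/E_c)_+$ with an explicit $E_c$. The $1/k^2$ spectrum is proved in the box. In the one-dimensional trap it is replaced by a $1/|k|$ law.

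\vskip 0.5\baselineskip
\noindent{\bf R\'esum\'e}
\vskip 0.5\baselineskip
\noindent
Nous d\'eduisons de la mesure microcanonique l'\'equilibre statistique de l'\'equation de Gross-Pitaevskii tronqu\'ee. \`A une phase et deux facteurs scalaires pr\`es, un \'etat typique est la somme d'un \'etat fondamental et du champ gaussien de Bogoliubov, au sens de la variation totale. Nous en tirons le seuil de condensation dans un pi\`ege harmonique et le spectre des fluctuations.

\vskip 0.5\baselineskip
\noindent{\small\it Keywords: wave turbulence, condensates, microcanonical ensemble}
\end{abstract}
\end{frontmatter}

\section{Introduction}

A nonlinear wave field that conserves mass and energy often sorts itself into two parts. A smooth structure holds the mass, while small ripples carry the remaining energy to short wavelengths. Trapped Bose gases and light in multimode fibres are two examples \cite{Blakie,Baudin}. Since a classical field has no thermal equilibrium at finite energy, one truncates it to $n$ modes and asks what a typical state looks like for large $n$.

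The mean-field theory of Jordan, Turkington and Zirbel \cite{JTZ} and of Jordan and Josserand \cite{JJ} gives an answer, which Josserand \cite{J} applied to a trapped condensate. The structure minimizes the Hamiltonian, and the excess energy is shared equally by independent Gaussian modes, with a $1/k^2$ spectrum. That theory assumes that the fluctuations vanish, and then maximizes an entropy under simplified constraints. Two limitations are pointed out in \cite{J}: plane waves are used instead of Bogoliubov modes, and the description stops when the fluctuations hold a finite part of the mass.

Later rigorous work has addressed parts of this picture. Ellis, Jordan, Otto and Turkington \cite{EJOT} proved concentration on ground states for bounded nonlinearities, in an ensemble that is canonical in energy. Packer, Seong and Sosoe \cite{PSS} proved a low-temperature large deviation principle for a one-dimensional Gross-Pitaevskii Gibbs measure. Chatterjee \cite{Ch} proved concentration on the soliton for microcanonical shells of a focusing lattice model. These results identify the structure, but not the law of the fluctuations. Central limit theorems around minimizers are known for some canonical measures \cite{GST,SS}. At higher energies, the condensation of classical waves was predicted by Connaughton {\it et al.} \cite{CJPPR} and, in a parabolic potential, by Aschieri {\it et al.} \cite{Asch}. The linear condensation curve found below is known for the ideal Rayleigh-Jeans gas and has been observed \cite{Baudin}; the effect of the nonlinearity was treated there by formal approximations. For quantum gases, condensation in a trap is proved in \cite{DSY}. A trace-norm Bogoliubov approximation of the grand canonical state on the torus, with a regular mean-field interaction, is proved in \cite{DNN,DNR}. It is the closest analogue of our first theorem.

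In this note we work with the exact surface of fixed mass and energy, and with the contact interaction. Theorem \ref{main} gives the joint law of all the modes and the density of states, with errors that tend to zero. It removes the mean-field assumption and both limitations of \cite{J}. Section \ref{bec} then gives the condensation threshold and the spectra. To our knowledge, neither the law of the fluctuations nor the threshold had been proved for this ensemble.

\section{Self-organization in truncated NLS systems}

\subsection{Generalities}

We consider the equation
\begin{equation}\label{gp}
i\partial_t\psi=P\left(h+V+g|\psi|^2\right)\psi ,\qquad g>0,
\end{equation}
in two geometries.
\begin{itemize}
\item {\it Trap:} $x\in\mathbb R^d$ with $d\le3$, $h=\frac12(-\Delta+|x|^2-d)$ and $V=0$.
\item {\it Box:} $x\in\mathbb R/\ell\mathbb Z$, $h=-\frac12\partial_x^2$ and $V$ is real and bounded. With a parabolic $V$, this is the Galerkin counterpart of the grid used in \cite{J}.
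\end{itemize}
Let $e_j$ be a real orthonormal eigenbasis of $h$, with eigenvalues $0=\lambda_0\le\lambda_1\le\cdots$. The cutoff $\Lambda$ is one of these eigenvalues. The operator $P$ projects onto the span $X$ of the $e_j$ with $\lambda_j\le\Lambda$, whose complex dimension is $n+1$. The flow on $X$ conserves the mass $\|\psi\|^2=\int|\psi|^2$, which we set to $1$ by rescaling $g$, and the energy
\[
H(\psi)=\langle\psi,(h+V)\psi\rangle+\frac g2\|\psi\|_4^4 .
\]
Let $H^*$ be the minimum of $H$ on the unit sphere of $X$. The invariant microcanonical measure is
\[
d\omega=\delta(\|\psi\|^2-1)\,\delta(H(\psi)-E)\,d\psi,\qquad \nu=\omega/\omega(X).
\]
We take $E$ to be a regular value of $H$ on the sphere. As $H$ is a polynomial, this excludes only finitely many energies for each $\Lambda$.

All limits are taken as $\Lambda\to\infty$ with $g,V,\ell$ fixed, and all statements are for large $\Lambda$. The positive constants $c,C$ do not depend on $\Lambda$ or $E$. Put $G=P(h+1)^{-1}$, $\sigma=\tr G$ and $E_c=n/\sigma$. The table gives their leading behavior and defines a number $\kappa$.
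\[
\begin{array}{l|cccc}
 & n&\sigma&E_c&\kappa\\ \hline
\text{box}&\asymp\Lambda^{1/2}&\asymp1&\asymp n&1\\
\text{trap, }d=1&\Lambda&\log\Lambda&\Lambda/\log\Lambda&1\\
\text{trap, }d=2&\Lambda^2/2&\Lambda&\Lambda/2&\log\Lambda\\
\text{trap, }d=3&\Lambda^3/6&\Lambda^2/4&2\Lambda/3&\Lambda^{1/2}
\end{array}
\]
In every case
\begin{equation}\label{kappa}
\sup_xG(x,x)\le C\kappa,\qquad \tr G^2\le C\kappa^2,\qquad \kappa\le Cn^{1/6},\qquad\sigma=o(n),
\end{equation}
and in the trap $\kappa^3=o(\sigma)$. Only the first bound in the trap needs more than counting eigenvalues. It follows by integrating Mehler's formula
\begin{equation}\label{mehler}
\sum_{j\ge0}e^{-t(\lambda_j+d/2)}e_j(x)^2=(2\pi\sinh t)^{-d/2}e^{-|x|^2\tanh(t/2)}
\end{equation}
over $t\ge1/\Lambda$.

We recall a standard fact about the untruncated problem (see \cite{LSY}; the convexity argument there applies to both geometries). At each mass $m>0$, $H$ has a minimizer $\varphi_m$, which is positive and unique up to a phase. It is the simple ground state of $h+V+g\varphi_m^2$.

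Now fix $m_0>0$. For $m\in[m_0,1]$, let $\phi$ minimize $H$ in $X$ at mass $m$, with Lagrange multiplier $\mu$. Put $A=P(h+V+g|\phi|^2-\mu)P$, so that $A\phi=0$. Expanding the square gives the familiar identity (see e.g.\ \cite{CCM})
\begin{equation}\label{ident}
H(\psi)-\mu\|\psi\|^2=H(\phi)-\mu m+\langle\psi,A\psi\rangle+\frac g2\big\||\psi|^2-|\phi|^2\big\|^2 .
\end{equation}
Let $\Pi$ be the orthogonal projection onto $Y=\{w\in X:w\perp\phi\}$. On $Y$ we define
\[
L_-=A|_Y,\qquad L_+=L_-+2g\,\Pi|\phi|^2\Pi .
\]
Their inverses are extended by zero on the orthogonal complement of $Y$.

\begin{lem}\label{ground}
The following holds uniformly in $m\in[m_0,1]$. The minimizer $\phi$ is unique up to a phase, can be taken real, and satisfies $\|\phi-\varphi_m\|\to0$. Moreover
\[
|\mu|+\|h\phi\|+\|\phi\|_\infty\le C,\qquad L_\pm\ge c,\qquad |H(\phi)-H^*|\le C(1-m),
\]
and
\begin{equation}\label{cov}
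-CG^2\le L_\pm^{-1}-G\le CG^2 .
\end{equation}
\end{lem}

\begin{pf}
Take any sequence with $\Lambda\to\infty$ and $m$ convergent. The functions $\phi$ form a minimizing sequence for the untruncated problem. The form domain of $h$ embeds compactly in $L^2\cap L^4$, so they converge to its minimizer up to phases, and $\mu$ converges too. The equation $A\phi=0$ and the embedding $H^1\subset L^6$ bound $\|h\phi\|$, hence $\|\phi\|_\infty$.

The second eigenvalue of $h+V+g|\phi|^2-\mu$ has a positive limit. By the min-max principle, the second eigenvalue of $A$ is at least $c$. Thus $0$ is the simple lowest eigenvalue of the real operator $A$. This shows that $L_\pm\ge c$ and that $\phi$ is real up to a phase. Uniqueness follows from (\ref{ident}). The bound on $H(\phi)-H^*$ follows by using rescaled minimizers as trial functions.

For $f\in X$, put $y=Gf$. Since $f=(h+1)y$ and $\|h\phi\|\le C$, we have $\Pi f=L_\pm\Pi y+y'$ with $\|y'\|\le C\|y\|$. Therefore
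\[
\langle f,L_\pm^{-1}f\rangle=\langle\Pi y,L_\pm\Pi y\rangle+O(\|y\|^2)=\langle y,(h+1)y\rangle+O(\|y\|^2),
\]
which is (\ref{cov}). \qed
\end{pf}

Write $K=L_-^{-1}$ and $\rho(x)=K(x,x)$. Since $G^2\le G$, we have $L_\pm^{-1}\le CG$, and so
\begin{equation}\label{K}
|K(x,y)|\le\sup\rho\le C\kappa,\qquad\tr K^2\le C\kappa^2 .
\end{equation}
Also $\tr K\sim\sigma$ in the trap and $\tr K\asymp1$ in the box.

\subsection{Statistical model}

Fix $E_0>0$ and $\theta_0<1$. We consider the energies
\begin{equation}\label{range}
E_0\le E-H^*\le\theta_0E_c\ \ \text{(trap)},\qquad E_0\le E-H^*=o(n)\ \ \text{(box)}.
\end{equation}
The regime of \cite{J}, a fixed energy with $n\to\infty$, lies at the lower end of this range. We choose the condensate mass $m$ and the temperature $T$ so that
\begin{equation}\label{mT}
m+T\tr K=1,\qquad H(\phi)+\mu(1-m)+nT=E .
\end{equation}
After eliminating $T$, the second equation reads
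\[
E-H^*=(1-m)\big(n/\tr K+O(1)\big).
\]
The right side is continuous in $m$ by the uniqueness in Lemma \ref{ground}. Hence there is a solution with $m\ge m_0:=(1-\theta_0)/2$, and we fix any such solution. It satisfies
\begin{equation}\label{Tasym}
T\sim\frac{E-H^*}{n},\qquad T\ge\frac cn,\qquad\kappa^3T\to0 .
\end{equation}
In the trap $1-m\sim(E-H^*)/E_c$, and in the box $m\to1$.

The {\it Bogoliubov field} $\Xi$ is the Gaussian vector in $Y$ with density proportional to $e^{-Q}$, where
\[
Q(w)=\langle w_1,L_+w_1\rangle+\langle w_2,L_-w_2\rangle,\qquad w=w_1+iw_2 .
\]
The form $Q$ is the number-conserving Bogoliubov Hamiltonian \cite{CD}. Below, $O_P(a)$ denotes a random variable whose ratio to $a$ is bounded in probability.

\begin{thm}\label{main}
Assume (\ref{range}) and put $\epsilon=\kappa\sqrt T$, which tends to zero.

(i) One can realize on one probability space a field $\psi$ with law $\nu$, the field $\Xi$, and a uniform phase $\alpha$ independent of $\Xi$, so that with probability at least $1-C\epsilon$
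\begin{equation}\label{decomp}
\psi=e^{i\alpha}\left(s\,\phi+b\,\Xi\right).
\end{equation}
Here $s$ and $b$ are positive scalars, with $s=1+O_P(\kappa T)$ and $b^2=T\big(1+O_P(n^{-1/2})\big)$.

(ii) The density of states is
\[
\omega(X)=\frac{\pi^{n+1}(nT)^{n-1}}{(n-1)!\,\sqrt{\det L_+\det L_-}}\,\exp\Big(-gT\int\rho^2\Big)\,\big(1+O(\epsilon)\big).
\]
\end{thm}

Equation (\ref{decomp}) is an exact equality of fields. The scalars $s$ and $b$ are needed because $\nu$ lives on a surface of codimension two. In one dimension at fixed energy, the error is $O(n^{-1/2})$. With a finite fraction of the mass outside the condensate, $\epsilon$ is of order $(\log\Lambda)^{-1/2}$, $\Lambda^{-1/2}\log\Lambda$ and $\Lambda^{-1/2}$ for $d=1,2,3$. Part (ii) gives the entropy $\log\omega(X)$ up to $o(1)$.

The proof solves the energy constraint along rays issuing from the condensate, and compares the resulting weight of each ray with the Gaussian weight. Far from the condensate the energy need not be monotone along rays. There we control the surface by slicing it with discs.

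\subsection{Coordinates on the energy surface}

In this subsection $u\in X$ is any unit vector and $Y$ is its orthogonal complement in $X$. We also fix a positive complex-linear operator $L$ on $Y$ and a number $T>0$. Almost every unit vector of $X$ can be written uniquely as
\[
\psi=e^{i\alpha}\big(\sqrt{1-\|w\|^2}\,u+w\big),\qquad w=\sqrt r\,\zeta\in Y,\qquad\langle\zeta,L\zeta\rangle=n .
\]
In these coordinates $\delta(\|\psi\|^2-1)\,d\psi=\frac12\,d\alpha\,dw$.

Let $\xi\in Y$ be Gaussian with density proportional to $e^{-\langle\xi,L\xi\rangle}$, and write $\xi=\sqrt\tau\,\zeta$. Then $\tau$ and $\zeta$ are independent, and $n\tau$ has the Gamma law of parameter $n$. The symbols $\PP$ and $\EE$ refer to this reference law. The ellipsoid $\langle w,Lw\rangle\le x$ has volume $\pi^nx^n/(n!\det L)$. Hence, for a set $\mathcal B$ of states,
\begin{equation}\label{polar}
\omega(\mathcal B)=\Omega_0\,\EE\int\frac{d\alpha}{2\pi}\int_0^{\|\zeta\|^{-2}} n\Big(\frac rT\Big)^{n-1}\delta(H-E)\,1_{\mathcal B}\,dr,
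\end{equation}
where
\[
\Omega_0=\frac{\pi^{n+1}(nT)^{n-1}}{(n-1)!\det L}.
\]
Since $\PP(\tau\ge1)\ge c$, every nonnegative quadratic form $F$ satisfies
\begin{equation}\label{transfer}
\PP(F(\zeta)\ge x)\le C\,\PP(F(\xi)\ge x).
\end{equation}

We shall use an elementary planar estimate. If $F$ or $-F$ has Hessian at least $\lambda>0$ on a closed disc, then
\begin{equation}\label{planar}
\int\delta(F(z)-E)\,d^2z\le2\pi/\lambda .
\end{equation}
Indeed, in the convex case take polar coordinates about the minimum point of $F$ on the disc. At distance $\varrho$ the radial derivative is at least $\lambda\varrho$. Each ray thus contains at most one root, which contributes at most $1/\lambda$. When the sphere is sliced by such discs, their critical points are nondegenerate and form a set of codimension two. This set is $\omega$-null, so slicing loses no measure.

\begin{lem}\label{disc}
Suppose that $\|hu\|+\|u\|_\infty\le C$. There is a constant $E_1$ such that, for $E\ge E_1$ and every unit vector $\chi\in Y$,
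\[
\int_{|z|<1}\delta\big(H(zu+\sqrt{1-|z|^2}\,\chi)-E\big)\,d^2z\le\frac{4\pi}{1+\langle\chi,h\chi\rangle}.
\]
\end{lem}

\begin{pf}
Put $\beta=\sqrt{1-|z|^2}$, $a=\langle\chi,h\chi\rangle$ and $q=\|\chi\|_4$. Then
\[
H=\beta^2a+\tfrac g2\beta^4q^4+F(z,\bar z,\beta),
\]
where $F$ is a polynomial of degree four. Its coefficients are $O(1)$, except those of $\beta^3z$ and $\beta^3\bar z$, which are $O(q^2)$ because $\int|\chi|^3\le q^2$.

On $|z|\le\frac12$, the Hessian of $(1-|z|^2)^2$ is at most $-1$. The Hessian of $H$ is therefore at most $-2a-\frac g4q^4+C$. If the level $E$ is attained, then $E\le a+gq^4+C$. For large $E_1$ the Hessian is thus at most $-(1+a)$, and (\ref{planar}) bounds this part of the integral by $2\pi/(1+a)$.

On $|z|\ge\frac12$, fix $\arg z$ and use $\beta$ as the variable. Both $F$ and $\beta\partial_\beta F$ are $O(1+\beta^2q^2)$, so that
\[
\beta\,\partial_\beta H\ge\beta^2a+H-C .
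\]
At a root, the right side is at least $\beta^2(1+a)$ for large $E_1$. There is therefore at most one root. Since $d^2z=\beta\,d\beta\,d(\arg z)$, this part also contributes at most $2\pi/(1+a)$. \qed
\end{pf}

The law of $\zeta$ is invariant under phase rotations. In (\ref{polar}) we may therefore use the variables $z=e^{i\alpha}\sqrt{1-r\|\zeta\|^2}$ and $\chi=e^{i\alpha}\zeta/\|\zeta\|$, for which $n\,d\alpha\,dr/2\pi=\langle\chi,L\chi\rangle\,d^2z/\pi$. Suppose that $E\ge E_1$ and that $L\le\eta(h+1)$ as forms on $Y$, for some number $\eta$. Suppose also that $r\le r_0$ and $\zeta\in\mathcal S$ on $\mathcal B\cap\{H=E\}$, where $\mathcal S$ is a phase-invariant set. Then Lemma \ref{disc} gives
\begin{equation}\label{crude}
\omega(\mathcal B)\le4\eta\,\Omega_0\,(r_0/T)^{n-1}\,\PP(\mathcal S).
\end{equation}

\subsection{Law of the fluctuations}

We now prove Theorem \ref{main}. Take $u=\phi/\sqrt m$, $L=L_-$ and $T$ from (\ref{mT}). Then $\psi=e^{i\alpha}(s\phi+w)$ with $ms^2=1-\|w\|^2$. Put $D=|\psi|^2-\phi^2$. By (\ref{ident}) and (\ref{mT}), the constraint $H=E$ becomes $\mathcal E=nT$, where
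\[
\mathcal E=nr+\frac g2\|D\|^2=r(n+U),\qquad U=\frac g{2r}\|D\|^2\ge0 .
\]
In particular $r\le T$ on the energy surface.

\medskip\noindent{\it Step 1: the surface near the condensate.}
Along a ray, with $\alpha=0$, we have $2r\partial_r\psi=\psi-\phi/(ms)$. Consequently
\begin{equation}\label{radial}
r\partial_r\mathcal E=\mathcal E+\frac g2\|D\|^2-\frac gm\int D\Big((1-m)\phi^2+\frac{\phi\,w_1}{s}\Big).
\end{equation}
Let $\mathcal G=\{\|w\|^2\le1-m+\delta_0\}$, with $\delta_0\le m_0/2$. On $\mathcal G$ we have $s^2\ge\frac12$, and completing the square in (\ref{radial}) gives
\[
r\partial_r\mathcal E\ge\mathcal E-C(1-m+\delta_0).
\]
Now $1-m=T\tr K=o(nT)$ and $nT\ge c$. We can thus fix $\delta_0>0$ so that $r\partial_r\mathcal E\ge nT/2$ at every root of $\mathcal E=nT$ in $\mathcal G$. Each ray then has at most one such root.

By (\ref{polar}), the restriction of $\omega/\Omega_0$ to $\mathcal G$ gives the direction $\zeta$ the weight
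\[
W(\zeta)=(1+U/n)^{-n}J,\qquad J=\frac{nT}{r\partial_r\mathcal E}\le2 .
\]
These quantities are evaluated at the root, and $W=0$ if there is no root. Using (\ref{radial}) again, with $\|D\|^2\le CTU$ and $nT\ge c$, we obtain
\begin{equation}\label{jac}
|\log J|\le2|J^{-1}-1|\le C\big(TU+\sqrt{TU}\big).
\end{equation}

\medskip\noindent{\it Step 2: the rest of the surface.}
We claim that
\begin{equation}\label{bad}
\omega(\mathcal G^c)\le C\,\Omega_0\,e^{-c/T}.
\end{equation}
For a small fixed $\gamma>0$, we have $\EE e^{\gamma\|\xi\|^2}\le\exp(\gamma\tr K+\gamma^2\tr K^2)$. Since $\tr K^2=o(1/T)$, (\ref{transfer}) and Markov's inequality give
\begin{equation}\label{mass}
\PP\big(T\|\zeta\|^2>1-m+\delta_0\big)\le Ce^{-c/T}.
\end{equation}
If $E\ge E_1$, the claim follows from (\ref{crude}) with $r_0=T$.

Suppose now that $E<E_1$, so that $nT\asymp1$. We slice along the highest mode instead. Let $v\in Y$ be a unit eigenvector of $A$ for its largest eigenvalue $\lambda=\Lambda+O(1)$. Write $\psi=zv+\sqrt{1-|z|^2}\,\chi$, with $\chi\perp v$ a unit vector. On the energy surface,
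\[
|z|^2\le nT/\lambda,\qquad\langle\chi,A\chi\rangle\le nT\big(1+O(1/\Lambda)\big).
\]
Fix such a $\chi$ and let $z$ range over this disc. Then $\|\chi\|_4\le C$, and $\|v\|_4^2\le C\Lambda^{3/4}$ by the Gagliardo-Nirenberg inequality. It follows that $\|\psi\|_4\le C$ and that the Hessian of $\|D\|^2$ in $z$ is $O(\Lambda^{3/4})$. The Hessian of $H$ is thus at least $2\lambda-C\Lambda^{3/4}\ge1$, and (\ref{planar}) applies.

If the disc meets $\mathcal G^c$, the vector $w'=\Pi\chi$ satisfies $\|w'\|^2\ge\delta_0/2$. Choose $c_0>0$ with $L_-\ge2c_0$. Then $w'$ lies in the ellipsoid
\[
\langle w',(L_--c_0)w'\rangle\le(1-c)\,nT
\]
of the $(n-1)$-dimensional space $Y\cap v^\perp$. The measure on the sphere is $(1-|z|^2)^{n-1}d^2z$ times a measure in $\chi$ whose image is $\pi\,dw'$. So $\omega(\mathcal G^c)$ is at most $2\pi^2$ times the volume of this ellipsoid. This gives
\[
\omega(\mathcal G^c)\le2\lambda\,(1-c)^{n-1}e^{2c_0\tr K}\,\Omega_0\le Ce^{-c'n}\,\Omega_0 ,
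\]
because $\tr K=o(n)$ and $\lambda\le Cn^2$. The claim (\ref{bad}) is proved.

\medskip\noindent{\it Step 3: expansion of the interaction.}
Put
\[
U_0=2g\|\phi\re\zeta\|^2,\qquad\bar U=gT\int\rho^2\le C\kappa,\qquad I=[(1-n^{-1/2})T,\,T].
\]
Let $R(\zeta)$ be the supremum of $|U-U_0-\bar U|$ over the $r\in I$ with $r\|\zeta\|^2\le1$, or zero if there is no such $r$. We show that, for $p\ge2$,
\begin{equation}\label{moments}
\|R\|_{L^p(\PP)}\le C(p^{3/2}\epsilon+p^2\epsilon^2),\qquad\|U_0\|_{L^p(\PP)}\le Cp\kappa .
\end{equation}

The event $|\tau-1|\le n^{-1/2}$ is independent of $\zeta$ and has probability at least $c$. It is therefore enough to estimate the moments on this event. There $w=b\xi$ with $b^2=T(1+O(n^{-1/2}))$. Since $n^{-1/2}\tr K\le(\tr K^2)^{1/2}\le C\kappa$, we have
\begin{equation}\label{sdev}
|s^2-1|=\frac{\big|T\tr K-b^2\|\xi\|^2\big|}{m}\le CTM,\qquad M=\kappa+\big|\|\xi\|^2-\tr K\big| .
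\end{equation}
We now expand the square of
\[
D=(s^2-1)\phi^2+2sb\,\phi\,\xi_1+b^2|\xi|^2,\qquad\xi_1=\re\xi .
\]
The square of the middle term contributes $s^2U_0$ to $U$. The square of the last term contributes $\frac g2T(1+O(n^{-1/2}))\|\xi\|_4^4$. Using $s\le C$ and $n^{-1/2}\bar U\le CT\kappa^2$, we find
\begin{align*}
R\le{}&CT\Big(M^2+M\|\phi\xi\|^2+\Big|\|\xi\|_4^4-2\int\rho^2\Big|\Big)\\
&+C\sqrt T\Big(M\Big|\int\phi^3\xi_1\Big|+\Big|\int\phi\,\xi_1|\xi|^2\Big|\Big).
\end{align*}
By (\ref{K}), the $L^2(\PP)$ norms of $M$ and $\|\phi\xi\|^2$ are $O(\kappa)$, and that of $\int\phi^3\xi_1$ is $O(1)$. For the remaining terms, Wick's rule gives
\begin{align*}
\EE\Big|\int\phi\,\xi|\xi|^2\Big|^2&=4\langle\phi\rho,K\phi\rho\rangle+2\iint\phi(x)\phi(y)K(x,y)^3\le C\kappa^2,\\
\operatorname{Var}\|\xi\|_4^4&=\iint\big(16\rho(x)\rho(y)K(x,y)^2+4K(x,y)^4\big)\le C\kappa^4 .
\end{align*}
In the first line we used $\int K(x,y)^2dy\le C\rho(x)$. Note also that $\EE\|\xi\|_4^4=2\int\rho^2$.

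A polynomial $F$ of degree at most $k\le4$ in Gaussian variables satisfies $\|F\|_{L^p}\le Cp^{k/2}\|F\|_{L^2}$ \cite[Ch.~5]{Janson}. Together with H\"older's inequality, this proves (\ref{moments}).

\medskip\noindent{\it Step 4: the Bogoliubov weight.}
We have $Q(\sqrt r\zeta)=r(n+U_0)$. Integrating over $r$ shows that the direction of $\Xi$ has density $B/\EE B$ with respect to $\PP$, where $B=(1+U_0/n)^{-n}$.

Let $\beta_j\ge0$ be the eigenvalues of $2gK^{1/2}\phi^2K^{1/2}$. Their sum is $2g\int\phi^2\rho\le C\kappa$. Moreover $K\le CS$, where $S=(1-\Delta)^{-1}$, and the convolution kernel of $S$ is square integrable for $d\le3$. Hence
\[
\sum_j\beta_j^2\le C\tr(\phi^2S\phi^2S)\le C\|\phi\|_4^4\le C .
\]
For $y\ge0$, integration over $\tau$ gives
\[
\EE(1+yU_0/n)^{-n}=\EE e^{-y\tau U_0}=\prod_j(1+y\beta_j)^{-1/2}.
\]
We apply this with $y=1$ and $y=2$, noting that $B^2\le(1+2U_0/n)^{-n}$ and $(1+\beta_j)^2\le(1+2\beta_j)e^{\beta_j^2}$. The result is
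\begin{equation}\label{B}
\EE B=\Big(\frac{\det L_-}{\det L_+}\Big)^{1/2}\ge e^{-C\kappa},\qquad\EE B^2\le C(\EE B)^2 .
\end{equation}
Put $W_0=(1+\bar U/n)^{-n}B\le1$. Then $\EE W_0\ge e^{-C\kappa}$ and $\|W_0\|_{L^2}\le C\,\EE W_0$.

\medskip\noindent{\it Step 5: comparison of the weights.}
For $d\ge2$ the weight $W_0$ is typically small, so large values of $R$ must be controlled. We do this as in Nelson's construction of the $P(\phi)_2$ field \cite{Simon}. For a large constant $C_1$, put
\[
Z=C_1\big(R+\sqrt{T(U_0+\kappa)}+T\kappa(U_0+\kappa)\big).
\]
This variable obeys the same moment bound as $R$ in (\ref{moments}). Optimizing Markov's inequality over $p$, and using $\kappa\epsilon^2\to0$, we get
\begin{equation}\label{tail}
\PP(Z>x)\le Ce^{-c(x/\epsilon)^{2/3}}\le Ce^{-cx(\kappa^3T)^{-1/3}},\qquad0\le x\le\kappa .
\end{equation}
Since $\kappa^3T\to0$, it follows that $\|e^Z1_{Z\le\kappa}\|_{L^4}\le C$.

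Let $\mathcal A$ be the event
\[
T\|\zeta\|^2\le1-m+\delta_0,\qquad U_0\le\tfrac12\sqrt n,\qquad Z\le\kappa .
\]
By (\ref{moments}), the second condition fails with probability at most $Ce^{-c\sqrt n/\kappa}$, and $\sqrt n/\kappa\ge cn^{1/3}\ge cT^{-1/3}$. With (\ref{mass}) and (\ref{tail}), this gives
\begin{equation}\label{small}
\PP(\mathcal A^c)\le Ce^{-cT^{-1/3}}\le C\epsilon\,\EE W_0 .
\end{equation}
The last inequality holds because $\kappa=o(T^{-1/3})$ and $\epsilon\ge\sqrt T$.

On $\mathcal A$, the segment $r\le T$ lies in $\mathcal G$, and $U\le\sqrt n$ for $r\in I$. Hence $\mathcal E=r(n+U)$ crosses the value $nT$ in $I$, and this is the root of Step 1. The function $x\mapsto n\log(1+x/n)$ is 1-Lipschitz for $x\ge0$, so
\[
|\log(W/W_0)|\le R+U_0\bar U/n+|\log J|\le Z .
\]
Here we used (\ref{jac}), $1/n\le CT$, and the choice of $C_1$. Outside $\mathcal A$ we simply have $|W-W_0|\le2$. H\"older's inequality now yields
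\[
\EE|W-W_0|\le\|W_0\|_{L^2}\|Z\|_{L^4}\|e^Z1_{Z\le\kappa}\|_{L^4}+2\,\PP(\mathcal A^c)\le C\epsilon\,\EE W_0 .
\]
The bound (\ref{bad}) is also at most $C\epsilon\,\Omega_0\,\EE W_0$. Therefore
\[
\omega(X)=\Omega_0\,\EE W_0\,(1+O(\epsilon)).
\]
Together with (\ref{B}) and $\bar U^2/n\le C\epsilon^2$, this proves (ii).

The same estimates show that the law of $\zeta$ under $\nu$ is within $C\epsilon$, in total variation, of the law of the direction of $\Xi$. By gauge invariance, $\alpha$ is uniform and independent of $\zeta$. We couple the two directions so that they agree with probability at least $1-C\epsilon$, which gives (\ref{decomp}).

Outside a further event of probability $C\epsilon$, we have $\zeta\in\mathcal A$ and $r\in I$. Then
\[
b^2=\frac{r(n+U_0)}{Q(\Xi)}=T\big(1+O_P(n^{-1/2})\big),
\]
since $Q(\Xi)$ has the Gamma law of parameter $n$. Finally, (\ref{sdev}) gives $\sup_{r\in I}|s^2-1|=O_P(\kappa T)$ under $\PP$. This remains true under the density $B/\EE B$, which is bounded in $L^2$. Theorem \ref{main} is proved. \qed

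\section{Wave turbulence in a trapped condensate}\label{bec}

We first locate the transition. Let $\Gamma=\int|\psi\rangle\langle\psi|\,d\nu$ be the one-body density matrix. Its largest eigenvalue is the condensate fraction.

\begin{thm}\label{threshold}
In the trap, suppose that $E-H^*\ge E_0$ and $(E-H^*)/E_c\to\theta$. Assume that $\theta<\infty$, $\theta<4/3$ or $\theta<9/8$ for $d=1,2,3$ respectively. Then, in operator norm,
\[
\Gamma\to|\varphi_{1-\theta}\rangle\langle\varphi_{1-\theta}|\quad\text{if }\theta<1,\qquad\Gamma\to0\quad\text{if }\theta\ge1 .
\]
In particular, the condensate fraction tends to $(1-\theta)_+$.
\end{thm}

The values $4/3$ and $9/8$ correspond to infinite temperature, where $E$ reaches the mean eigenvalue $\bar\lambda=n^{-1}\sum_{j=1}^n\lambda_j\sim d\Lambda/(d+1)$.

\begin{pf}
Let $\theta<1$. In (\ref{decomp}) we have $b\langle f,\Xi\rangle=O_P(\sqrt T)$, uniformly over unit vectors $f$. Since $|\langle f,\psi\rangle|\le1$ and $\phi\to\varphi_{1-\theta}$, the result follows.

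Let $\theta\ge1$. We use (\ref{polar}) with $u=e_0$, $L=h+\eta$ and $nT=E+\eta$, for a number $\eta\ge0$ to be chosen. Consider
\[
\Psi(\eta)=T\tr L^{-1}=\frac1n\sum_{j=1}^n\frac{E+\eta}{\lambda_j+\eta}.
\]
This function tends to $\theta$ uniformly on bounded sets. For $d=1$, we have $\Psi(E)\le(2E/\Lambda)\log(1+\Lambda/E)\to0$. For $d=2,3$ and a large constant $y$,
\[
\Psi(y\Lambda)=1+\frac{E-\bar\lambda}{y\Lambda}+O(y^{-2})\le1-c .
\]
Hence, for each small fixed $m>0$, we can choose $\eta\le CE$ with $\Psi(\eta)=1-m$, where $C$ does not depend on $m$. Necessarily $\eta\to\infty$. Also $T\le C/\sigma$, so that $\kappa T\to0$.

We first bound $\omega(X)$ from below. The variable $T\|\xi\|^2$ has mean $1-m$ and variance at most $T$. Since $L^{-1}\le G$, we also have $\EE\,T^2\|\xi\|_4^4\le C\kappa T$. With probability at least $\frac12$, therefore,
\[
\big|T\|\zeta\|^2-(1-m)\big|\le m/2,\qquad T^2\|\zeta\|_4^4\le1 .
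\]
On such a ray, $H=\langle w,hw\rangle+O(1)$ for $r\le T$. The term $\langle w,hw\rangle$ is linear in $r$, and at $r=T$ it equals $E+\eta(1-T\|\zeta\|^2)\in[E,E+2m\eta]$. The equation $H=E$ thus has a root with
\[
r/T\ge(E-C)/(E+2m\eta).
\]
At this root $r\partial_rH=E+O_m(1)$, which lies in $(0,2nT]$. Since $n/E\le C/T$, formula (\ref{polar}) gives
\begin{equation}\label{lower}
\omega(X)\ge\tfrac14\,\Omega_0\,e^{-C_2(1+m\eta)/T},
\end{equation}
with $C_2$ independent of $m$.

Next, put $z=\langle e_0,\psi\rangle$. On the energy surface,
\[
nT=nr+\eta|z|^2+\tfrac g2\|\psi\|_4^4 .
\]
Let $f$ be a unit vector and suppose that $|\langle f,\psi\rangle|^2\ge4\gamma$, for some $\gamma>0$. Then either $|z|^2\ge\gamma$ or $T|\langle f,\zeta\rangle|^2\ge\gamma$. In the first case $(r/T)^{n-1}\le e^{-\eta\gamma/2T}$. By (\ref{transfer}), the second case has probability at most $Ce^{-\eta\gamma/T}$, because $\langle f,\xi\rangle$ is a circular Gaussian of variance at most $1/\eta$. From (\ref{crude}) and (\ref{lower}) we obtain
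\[
\nu\big(|\langle f,\psi\rangle|^2\ge4\gamma\big)\le C\eta\exp\Big(-\frac{\eta\gamma/2-C_2(1+m\eta)}{T}\Big).
\]
Choose $m<\gamma/(4C_2)$. The right side then tends to zero, uniformly in $f$. As $\gamma$ is arbitrary, $\Gamma\to0$. \qed
\end{pf}

The criterion for condensation proposed in \cite{J} reads $E-H^*\ll n$ in our units. Theorem \ref{main} shows that it is sufficient in the box. In the one-dimensional trap with its own eigenmodes it is not, since the condensate disappears at $E\sim n/\log n$. The logarithm has the same origin as in the ideal quantum gas \cite{KvD}.

We turn to the spectrum of the fluctuations $w$. Their Fourier transform $\hat w(k)$ is normalized to be unitary.

\begin{cor}\label{spectrum}
Assume (\ref{range}), and let $\psi$ have law $\nu$.

(i) Let $\mathcal M$ be any set of modes of $X$ with $|\mathcal M|\to\infty$. Then, in probability,
\[
\frac1{|\mathcal M|\,T}\sum_{j\in\mathcal M}\lambda_j|\langle e_j,w\rangle|^2\to1 .
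\]

(ii) In one dimension, let $|k|\to\infty$. Then $|\hat w(k)|^2/n_k$ converges in law to an exponential variable of mean one, where
\[
n_k=\frac{2(E-H^*)}{n\,k^2}\ \ \text{(box, }k^2\le2\Lambda\text{)},\qquad n_k=\frac{E-H^*}{n\,|k|}\ \ \text{(trap, }k^2=o(\Lambda)\text{)}.
\]
\end{cor}

\begin{pf}
By Theorem \ref{main} we may replace $w$ by $\sqrt T\,\Xi$. By (\ref{cov}), for $f\in X$,
\begin{align*}
\EE|\langle f,\Xi\rangle|^2&=\tfrac12\langle f,(L_+^{-1}+L_-^{-1})f\rangle=\langle f,Gf\rangle+O(\|Gf\|^2),\\
\EE\langle f,\Xi\rangle^2&=\tfrac12\langle f,(L_+^{-1}-L_-^{-1})\bar f\rangle=O(\|Gf\|^2).
\end{align*}
Thus $\sum_{\mathcal M}\lambda_j|\langle e_j,\Xi\rangle|^2$ has mean $|\mathcal M|(1+o(1))$. Its variance is $O(|\mathcal M|)$ because $L_\pm^{-1}\le CG$. This proves (i).

For (ii), let $f\in X$ represent the functional $w\mapsto\hat w(k)$. It suffices to compute $\langle f,Gf\rangle$ and to check that $\|Gf\|^2$ is negligible, since $\langle f,\Xi\rangle$ is then asymptotically a circular Gaussian. In the box, $\langle f,Gf\rangle\sim2/k^2$ and $\|Gf\|^2=O(k^{-4})$.

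In the trap, $\hat e_j=(-i)^je_j$, so that $\langle f,Gf\rangle=\sum_{j\le\Lambda}e_j(k)^2/(j+1)$. By (\ref{mehler}), the sum over all $j$ equals
\[
\int_0^\infty\frac{e^{-t/2-k^2\tanh(t/2)}}{\sqrt{2\pi\sinh t}}\,dt\sim\int_0^\infty\frac{e^{-k^2t/2}}{\sqrt{2\pi t}}\,dt=\frac1{|k|}.
\]
The terms with $j>\Lambda$ contribute at most $C\int_0^{1/\Lambda}t^{-1/2}dt=o(1/|k|)$. Inserting a factor $t$ in the integral gives $\|Gf\|^2=O(|k|^{-3})$. \qed
\end{pf}

In the box this is the $1/k^2$ law of \cite{J}. The factor $2$, absent from the formula used there, comes from the kinetic energy $\frac12\|\nabla\psi\|^2$ of the condensate. In the trap, fluctuations of wavenumber $k$ spread over a region of size $|k|$, which accounts for the slower decay.

These equilibrium laws also describe time averages, by an argument of Khinchin \cite{Kh} that needs no ergodic hypothesis. Fix $\gamma>0$ and assume (\ref{range}). Let $\mathcal B$ be the set of states for which $|s-1|>\gamma$, or for which the ratio in Corollary \ref{spectrum}(i) differs from $1$ by more than $\gamma$. Then $\nu(\mathcal B)\to0$. By Birkhoff's theorem, the long-time fraction of time that a solution of (\ref{gp}) spends in $\mathcal B$ exists almost surely, and its mean is $\nu(\mathcal B)$. By Markov's inequality, this fraction is at most $\nu(\mathcal B)^{1/2}$, except for initial data of measure at most $\nu(\mathcal B)^{1/2}$.

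\section{Conclusion}

For repulsive condensates, a coherent structure surrounded by equipartitioned fluctuations is a consequence of the microcanonical measure alone. The structure is the ground state of mass $m$ given by (\ref{mT}), and the fluctuations are those of Bogoliubov, jointly in all modes. In the trap this description holds up to any fixed fraction of the energy $E_c$ at which the condensate vanishes.

The proof uses the positivity of the interaction, and does not cover the focusing nonlinearities also discussed in \cite{J}. It concerns typical states and their trajectories. The relaxation of smooth initial data, and the speed of the front that carries energy to small scales, are not addressed here.

\end{document}
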